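\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examp}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Prd}{\mathscr{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bs}{\backslash}
\newcommand{\dbs}{\bs\!\!\bs}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The ball-quotient structure for certain sextic curves via two equilateral triangles}
\author{Claude}
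\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zheng and Zhong proved that Deligne--Mostow theory and periods of K3 surfaces give the same ball-quotient structure on the moduli space of the sextics $X_0^3F_3+F_6$. We give a short proof that needs neither the global Torelli theorem nor Nikulin's theory of lattices. Its main point is that a sphere glued from two triangles has only three vertices.
\end{abstract}

\maketitle

\section{Introduction}
The monodromy group of a system of weighted points on $\PP^1$ often preserves a Hermitian lattice, and one wants to know whether it is the whole unitary group of that lattice. Two methods have been used.

\begin{examp}
Kond\=o \cite{Kon02} and Dolgachev, van Geemen and Kond\=o \cite{DGK05} attach K3 surfaces to $12$ points and to $5+2$ points. They compare the resulting ball quotients with those of Deligne and Mostow by means of the global Torelli theorem.
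\end{examp}

\begin{examp}
Allcock \cite{All00} showed by the reduction theory of complex reflection groups that the group of $12$ equally weighted points is a full unitary group. Doran \cite{Dor04} passes from this theorem to the weights obtained by collisions.
\end{examp}

This paper concerns three points of weight $\frac13$ and six of weight $\frac16$. If these are the zeros of binary forms $F_3$ and $F_6$, the double plane branched along $F=X_0^3F_3+F_6$ resolves to a K3 surface $W_F$. There are thus two period maps
\[
\Prd_{DM}\colon \calF_{DM}\to\Gamma_{DM}\bs\BB_{DM},\qquad \Prd_S\colon \calF_S\to\Gamma_S\bs\BB_S,
\]
where $\Gamma_{DM}$ is a monodromy group and $\Gamma_S$ is the full group of a lattice with $\mu_3$-action. Zheng and Zhong \cite[Theorem 7.4]{ZZ21} proved that these are one and the same open embedding. They follow the first method. They determine the lattices by theorems of Shioda and Nikulin, prove that $\Prd_S$ is injective by the Torelli theorem, and deduce the generic transcendental lattice. They then compare Hodge structures using a resolved product-quotient surface and the Chevalley--Weil formula, and build families over the moduli spaces with Luna's slice theorem.

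We prove their result (Theorem \ref{thm: main}) without these steps, and without the results of Allcock and Doran. Removing the singular fibers of $W_F$ reduces the comparison of Hodge structures to the K\"unneth formula. It also places $\Gamma_S$ between $\Gamma_{DM}$ and the unitary group $U(M)$ of a lattice $M$ spanned by eight arcs. We then show $\Gamma_{DM}=U(M)$ by looking at one vector, the period vector of the doubled equilateral triangle. Its stabilizer consists of monomial matrices, which come from braids. Every vector in its orbit describes a sphere made of two triangles, and this determines the orbit. The injectivity of $\Prd_S$ is a consequence.

The only deep input is the theorem of Deligne and Mostow, which \cite{ZZ21} also uses. We need it in its usual form, including stable configurations.

\begin{rmk}
The covering of $W_F$ by a product of curves is the one in \cite{ZZ21}; see \cite{DGK05} and \cite{Moo18} for earlier instances. Reading lattice vectors as triangulated spheres is Thurston's idea \cite{Thu98}, and the coordinates in Lemma \ref{lem: model} resemble his coordinates for octahedra. Looijenga \cite{Loo24} has treated trigonal curves of genus $4$ without the Torelli theorem, by a different method.
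\end{rmk}

\noindent\textbf{Structure of the paper}: \S\ref{sec: setup} defines the two period maps. In \S\ref{sec: hodge} we identify the two balls, and in \S\ref{sec: group} we compute the monodromy group. The main theorem is deduced in \S\ref{sec: main}.

\medskip
\noindent\textbf{Notation and Conventions:}\\
1. $\zeta_n=\exp(2\pi\sqrt{-1}/n)$, $\mu_n=\la\zeta_n\ra$, $\calE=\ZZ[\zeta_3]$, $K=\QQ(\zeta_3)$. A unit is an element of $\mu_6$.\\
2. $P=\PP^1$, with coordinates $[X_1:X_2]$ and $t=X_2/X_1$. We write $f_i(t)=F_i(1,t)$.\\
3. $\BB(T)$: the ball of positive lines in $T_\CC$, for a Hermitian $K$-space $T$ of signature $(1,6)$.

\section{Sextic Curves and Weighted Points}
\label{sec: setup}
In this section we recall the objects that occur in the main theorem.

\subsection{The Two Moduli Spaces}
Let $\calV^\circ$ be the space of sextics $F=X_0^3F_3(X_1,X_2)+F_6(X_1,X_2)$ such that $F_3F_6$ has nine distinct zeros on $P$. We call these the \emph{marked points}. The zeros of $F_3$ are \emph{heavy} and have weight $\frac13$. The zeros of $F_6$ are \emph{light} and have weight $\frac16$. Let $G_S\subset\SL(3,\CC)$ be the stabilizer of the splitting $\CC\oplus\CC^2$, let $(P^9)^\circ$ be the space of nine distinct points, and put
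\[
\calF_S=G_S\dbs\PP\calV^\circ,\qquad \calF_{DM}=\SL(2,\CC)\dbs\big((P^9)^\circ/(\FS_3\times\FS_6)\big).
\]
Taking marked points makes $\PP\calV^\circ$ a $\CC^\times$-bundle over $(P^9)^\circ/(\FS_3\times\FS_6)$, whose fibers are the orbits of the center of $G_S$. The center and $\SL(2,\CC)$ generate $G_S$, so we get an isomorphism $p_\calF\colon\calF_{DM}\to\calF_S$.

\subsection{Periods of the K3 Surfaces}
The curve $F=0$ has an ordinary triple point at $[1:0:0]$. It is smooth elsewhere, because $\partial F/\partial X_0$ vanishes at another of its points only if $X_0=F_6=0$, and there $dF=dF_6\ne0$. So the minimal resolution $W=W_F$ of the double plane $S^2=F$ is a K3 surface. With $X_1=1$, the substitution $X=f_3X_0$, $Y=f_3S$ gives its Weierstrass equation
\[
Y^2=X^3+f_3(t)^2f_6(t).
\]
Thus $W\to P$ is an elliptic fibration with a zero section, and $\Omega=dt\wedge dX/Y$ spans $H^{2,0}(W)$. By Kodaira's table \cite[Chapter 11]{Huy16}, the singular fibers are cuspidal rational curves over the light points and triples of concurrent smooth rational curves over the heavy points. Their union $\Sigma$ satisfies $H_1(\Sigma,\ZZ)=0$. Blowing up the three $A_2$-points of the Weierstrass model puts the $W_F$ in a smooth family over $\calV^\circ$.

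The automorphism $\rho\colon X\mapsto\zeta_3X$ preserves the zero section and every fiber component. These curves span a lattice of rank $8$. Let $Q_F\subset H^2(W,\ZZ)$ be its orthogonal complement, of rank $14$. Let $T_F$ be the $\zeta_3$-eigenspace of $\rho^*$ on $H^2(W,K)$, with the form $h_F(a,b)=\int_Wa\wedge\bar b$. Then $T_F\subset Q_F\otimes K$ and $[\Omega]\in(T_F)_\CC$. Proposition \ref{prop: theta} will show that the signature is $(1,6)$. For a base point $F_o\in\calV^\circ$, put
\[
\BB_S=\BB(T_{F_o}),\qquad \Gamma_S=\{g\in O(Q_{F_o})\mid g\rho^*=\rho^*g\}.
\]
The monodromy of the family lies in $\Gamma_S$. Transporting $\CC[\Omega]$ to the base point defines $\Prd_S\colon\calF_S\to\Gamma_S\bs\BB_S$.

\subsection{Deligne--Mostow Theory}
Let $C=C_F$ be the smooth projective model of $w^6=f_3^2f_6$, with the automorphism $\sigma\colon w\mapsto\zeta_6w$ and the holomorphic form $\omega=dt/w$. Let $T_C$ be the $\bar\zeta_6$-eigenspace of $\sigma^*$ on $H^1(C,K)$, so that $[\omega]\in(T_C)_\CC$. The form $h_C(a,b)=\frac{\sqrt{-3}}{3}\int_Ca\wedge\bar b$ has signature $(1,6)$ on $T_C$ \cite{DM86}.

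At the base point, let $\BB_{DM}=\BB(T_C)$ and let $\Gamma_{DM}$ be the monodromy group of $T_C$ over $\calV^\circ$. The loops that only rescale $F_3$ and $F_6$ give the powers of $\sigma$. So $\Gamma_{DM}$ contains the scalars $\mu_6$, and it acts on the ball as the monodromy group of the weighted points. Transporting $\CC[\omega]$ to the base point defines $\Prd_{DM}\colon\calF_{DM}\to\Gamma_{DM}\bs\BB_{DM}$.

A configuration in $P^9$ is \emph{stable} if every point of $P$ carries total weight less than $1$. Let $\calF_{DM}^{st}$ be the moduli space of stable configurations modulo $\FS_3\times\FS_6$. It contains $\calF_{DM}$ as an open subset. For two of our weights $\alpha,\beta$, the number $(1-\alpha-\beta)^{-1}$ is $3$, $2$ or $\frac32$, the last only for two light points. Hence Mostow's condition $(\Sigma\mathrm{INT})$ holds, and we have the following.

\begin{thm}[\cite{DM86}, \cite{Mos86}; see also {\cite[\S3]{Loo07}}]
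\label{thm: DM}
The group $\Gamma_{DM}$ is discrete, and $\Prd_{DM}$ extends to an isomorphism $\calF_{DM}^{st}\to\Gamma_{DM}\bs\BB_{DM}$.
\end{thm}

\section{Comparison of the Hodge Structures}
\label{sec: hodge}
In this section we identify $T_C$ with $T_F$, keeping track of integral classes.

Let $R\subset C$ be the preimage of the marked points. Since $\sigma^2$ fixes $R$ pointwise, $T_C$ is also the $\bar\zeta_6$-eigenspace in $H^1(C,R;K)=H^1_c(C-R,K)$. So a path $\gamma$ in $C$ with ends in $R$ defines a linear form on $T_C$, and $\gamma([\omega])=\int_\gamma\omega$. These linear forms span an $\calE$-lattice $M$ of full rank in $T_C^*$. Let $U(M)$ be the group of isometries of $(T_C,h_C)$ whose action on $T_C^*$ preserves $M$.

An \emph{arc} is an embedded path in $P$ that joins two marked points and avoids the others. Its lifts to $C$ define an element of $M$ up to a unit. A \emph{chain} is an embedded path through all nine marked points made of eight arcs. The complement of a chain is a disk, so its preimage is the $1$-skeleton of a cell decomposition of $C$. Hence lifts $\gamma_1,\dots,\gamma_8$ of its arcs generate $M$ over $\calE$.

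\begin{prop}
\label{prop: theta}
There is an isomorphism $\theta\colon T_C\to T_F$ of local systems on $\calV^\circ$ such that:
\begin{enumerate}
\item $h_F(\theta a,\theta b)=\frac12h_C(a,b)$;
\item $\theta[\omega]$ spans $H^{2,0}(W)$;
\item $\theta a\in H^2(W,\calE)$ if and only if $\gamma(a)\in\calE$ for all $\gamma\in M$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D\cong\CC/\calE$ be the elliptic curve $y^2=x^3+1$, and let $\tau(x,y)=(\zeta_6^{-2}x,-y)$. Let $\eta$ be a multiple of $dx/y$ with period lattice $\calE$. Then $\tau^*\eta=\zeta_6\eta$ and $\int_D\eta\wedge\bar\eta=-\sqrt{-3}$. The map
\[
q\colon (C-R)\times D\to W-\Sigma,\qquad (X,Y)=(w^2x,w^3y),
\]
is an unramified cover of degree $6$ with group $\la\sigma\times\tau\ra$, and $\rho$ lifts to $1\times\tau^2$.

Since $H^1(\Sigma)=0$ and $\rho$ acts trivially on $H^2(\Sigma)$, the space $T_F$ is also the $\zeta_3$-eigenspace in $H^2(W,\Sigma;K)=H^2_c(W-\Sigma,K)$. By the K\"unneth formula, the $\zeta_3$-eigenspace of $1\times\tau^2$ in $H^2_c((C-R)\times D,K)$ is $H^1_c(C-R,K)\otimes\eta$. Its $(\sigma\times\tau)$-invariant part is $T_C\otimes\eta$. So the rule
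\[
q^*(\theta a)=a\otimes\eta
\]
defines an isomorphism $\theta$. It commutes with parallel transport, as $q$ is defined over all of $\calV^\circ$.

(1) Pulling back by $q$ gives
\[
6h_F(\theta a,\theta b)=-\int_Ca\wedge\bar b\int_D\eta\wedge\bar\eta=3h_C(a,b).
\]

(2) We have $q^*\Omega=c\,\omega\wedge\eta$ with $c\ne0$. Representing $b\in T_C$ by a form with compact support in $C-R$, the same computation gives $h_F([\Omega],\theta b)=\frac c2h_C([\omega],b)$. By (1) and nondegeneracy, $[\Omega]=c\,\theta[\omega]$.

(3) Let $N\subset W$ be the preimage of a chain. Then $W-N$ is the product of an open disk with $D$, so $H_2(W,N;\ZZ)$ is generated by the zero section. Likewise $N-\Sigma$ is the product of eight open intervals with $D$, so $H_2(N,\Sigma;\ZZ)$ is generated by the tubes $q(\gamma_j\times\delta)$, $\delta\in H_1(D,\ZZ)$. Each tube can be closed up inside $\Sigma$, because $H_1(\Sigma,\ZZ)=0$. Therefore $H_2(W,\ZZ)$ is generated by the zero section, the fiber components and the closed tubes. The class $\theta a$ vanishes on the first two kinds, and takes the values $\gamma_j(a)\int_\delta\eta$ on the third. As $\int_\delta\eta$ ranges over $\calE$, the claim follows.
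\end{proof}

\begin{rmk}
The substitution $(x,y)=(1/v,u/v^2)$ turns $q$ into the covering of \cite[\S4]{ZZ21}. So $\theta$ agrees up to a scalar with the isomorphism used there, and gives the same map of balls. The multiple $\theta/\sqrt{-3}$ is an isometry for the form $6h_F$ induced from $C\times D$.
\end{rmk}

Counting dimensions gives $Q_F\otimes K=T_F\oplus\overline{T}_F$, so $\Gamma_S$ acts faithfully on $T_{F_o}$.

\begin{cor}
\label{cor: sandwich}
At the base point, $\Gamma_{DM}\subset\theta^{-1}\Gamma_S\theta\subset U(M)$.
\end{cor}

\begin{proof}
The first inclusion holds because $\theta$ commutes with monodromy. The group $\Gamma_S$ preserves $h_F$ and the lattice $T_F\cap(Q_F\otimes\calE)=T_F\cap H^2(W,\calE)$. By Proposition \ref{prop: theta}, these correspond to $\frac12h_C$ and to the dual lattice of $M$. This gives the second inclusion.
\end{proof}

\section{An Explicit Study of the Monodromy Group}
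\label{sec: group}
In this section we prove that $\Gamma_{DM}=U(M)$. Parallel transport preserves $M$ and $h_C$, so we are free to choose the base point.

\subsection{The Lattice $M$}
We use the classical intersection numbers of arcs on a punctured sphere (\cite{KY94}; see also \cite[\S2.2]{Dor04}). Put $c_\alpha=\exp(2\pi\sqrt{-1}\alpha)$. An arc whose ends have weights $\alpha,\beta$ has self-intersection
\[
\frac1{1-c_\alpha}-1+\frac1{1-c_\beta}=\frac{\sqrt{-1}}2(\cot\pi\alpha+\cot\pi\beta).
\]
Two arcs that meet only in one end, of weight $\alpha$, have intersection number $1/(1-c_\alpha)$ up to a unit. (One closes each end of an arc by a small circle with coefficient $\pm1/(1-c_\alpha)$, and counts crossings.) Multiplying by $-\sqrt{-3}$ gives a Hermitian form $\la\ ,\ \ra$ on $T_C^*$, a real multiple of the dual of $h_C$. Disjoint arcs are orthogonal, and
\begin{equation}
\label{eq: gram}
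\la\gamma,\gamma\ra=\begin{cases}2&\text{one end heavy, one light,}\\3&\text{both ends light,}\end{cases}
\qquad
\la\gamma,\gamma'\ra\in\begin{cases}\mu_6&\text{common end heavy,}\\ \sqrt{-3}\,\mu_6&\text{common end light.}\end{cases}
\end{equation}
We call $\la\gamma,\gamma\ra$ the norm of $\gamma$.

The braid that turns the ends $t',t''$ of an arc $\gamma$ around each other is supported near $\gamma$. It therefore changes every path by a multiple of $\gamma$, and its monodromy is a complex reflection in $\gamma$. The eigenvalue is read off from $\int_\gamma\omega\sim\mathrm{const}\cdot(t''-t')^{1-\alpha-\beta}$. Taking a full turn in the first case of \eqref{eq: gram} and a half turn in the second, we obtain the familiar fact:
\begin{equation}
\label{eq: refl}
\text{for an arc $\gamma$ of norm $n\in\{2,3\}$, the reflections of order $n$ in $\gamma$ lie in $\Gamma_{DM}$.}
\end{equation}

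Let $m_0$ be the stable configuration $(t_1,\dots,t_9)=(1,1,1,2,2,2,3,3,3)$ in which $t_2,t_5,t_8$ are heavy. As base point we take the configuration $(t_j+j\epsilon)_j$ for a small $\epsilon>0$, with the chain along the real axis. It consists of three triples, each in the order light, heavy, light.

\begin{lem}
\label{lem: model}
There is a basis $e_0,\dots,e_6$ of $T_C^*$ in which $\la x,x\ra=-|x_0|^2+|x_1|^2+\dots+|x_6|^2$ and suitable lifts of the arcs of the chain are
\begin{align*}
\gamma_1&=e_1-e_2,&\gamma_2&=e_1-\zeta_3e_2,&\gamma_3&=e_0+e_1+e_2-e_3-e_4,\\
\gamma_4&=e_3-\zeta_3e_4,&\gamma_5&=e_3-e_4,&\gamma_6&=\zeta_3^2e_0+e_3+\zeta_3e_4-e_5-e_6,\\
\gamma_7&=e_5-\zeta_3e_6,&\gamma_8&=e_5-e_6.
\end{align*}
Writing $s_k=x_{2k-1}+x_{2k}$, we have
\begin{equation}
\label{eq: M}
M=\{x\in\calE^7\mid s_1-s_2\equiv s_2-s_3\equiv x_0 \pmod{\sqrt{-3}}\}.
\end{equation}
\end{lem}

\begin{proof}
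The listed vectors have norms $2,2,3,2,2,3,2,2$. Non-consecutive ones are orthogonal, and the products of consecutive ones are, up to units,
\[
1,\ \sqrt{-3},\ \sqrt{-3},\ 1,\ \sqrt{-3},\ \sqrt{-3},\ 1.
\]
By \eqref{eq: gram}, we can choose the lifts one after another so that they have the same Gram matrix. Both families span nondegenerate spaces, so they correspond under an isometry.

The $\calE$-span of the $\gamma_j$ contains $\sqrt{-3}\,e_i$ for $i\ge1$, by the six vectors of norm $2$, and then also for $i=0$, by $\gamma_3$. Modulo $\sqrt{-3}$, all $\gamma_j$ satisfy the two equations in \eqref{eq: M}, and the five vectors $\gamma_1,\gamma_3,\gamma_5,\gamma_6,\gamma_8$ are independent. This proves \eqref{eq: M}.
\end{proof}

Let $v_0\in T_C$ be the vector with $x(v_0)=x_0$ for all $x\in T_C^*$. We compare the stabilizers and the orbits of the line $[v_0]$ under the two groups.

\subsection{The Stabilizer}

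\begin{prop}
\label{prop: stab}
If $g\in U(M)$ fixes $[v_0]$, then $g$ is monomial in the basis $e_0,\dots,e_6$, and $g\in\Gamma_{DM}$.
\end{prop}

\begin{proof}
The element $g$ preserves $e_0^\perp$ and multiplies $e_0$ by a unit. Put $\Pi_k=Ke_{2k-1}+Ke_{2k}$. This plane is spanned by the two arcs inside the $k$-th triple.

No $z\in\calE$ has $|z|^2=2$. So a vector of norm $2$ in $M\cap e_0^\perp$ has just two nonzero coordinates, both units. Then some $s_k$ is zero, so all $s_k\equiv0$, and the vector is a unit multiple of some $e_{2k-1}-\zeta_3^je_{2k}$. Two such vectors are orthogonal exactly when their indices $k$ differ. Hence $g$ permutes the planes $\Pi_k$. The vectors of norm $3$ in $M\cap\Pi_k$ are the unit multiples of $\sqrt{-3}\,e_{2k-1}$ and $\sqrt{-3}\,e_{2k}$. So $g$ is monomial, with unit entries.

Besides the scalars $\mu_6$, the group $\Gamma_{DM}$ contains the following elements fixing $[v_0]$.
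\begin{enumerate}
\item Moving the three triples around each other by translations gives elements that permute the $\Pi_k$ in any prescribed way.
\item The reflection of order $2$ in $\gamma_1$, $\gamma_5$ or $\gamma_8$ exchanges $e_{2k-1}$ and $e_{2k}$.
\item A semicircle joining the light points of the $k$-th triple gives a vector of norm $3$ in $M\cap\Pi_k$. A reflection of order $3$ in it multiplies one of $e_{2k-1},e_{2k}$ by $\zeta_3$.
\end{enumerate}
Multiplying $g$ by these, we may assume $g=\mathrm{diag}(1,\pm1,\dots,\pm1)$. By \eqref{eq: M}, the condition $g\gamma_3\in M$ forces the signs at $e_1,\dots,e_4$ to be $+$. The condition $g\gamma_6\in M$ does the same at $e_5,e_6$. Thus $g=1$.
\end{proof}

\subsection{The Orbit}
We first describe the period point of a stable configuration $m$. Choose the coordinate $t$ so that its points are finite and distinct points have distinct real parts. Number them $t_1,\dots,t_9$ by increasing real part, breaking ties in any way, and let $\alpha_j$ be the weight of $t_j$. For small $\epsilon>0$, the segments between consecutive points $t_j+j\epsilon$ form a chain $\gamma_1,\dots,\gamma_8$. Put
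\[
\omega_\epsilon=\prod_j(t-t_j-j\epsilon)^{-\alpha_j}\,dt\qquad(\epsilon\ge0).
\]
The metric $|\omega_0|^2$ on $P$ is flat, with cone angle $2\pi(1-a)$ at a point of total weight $a$. We identify the spaces $T_C$ for $\epsilon>0$ by parallel transport.

\begin{lem}
\label{lem: limit}
As $\epsilon\to0$, the class $[\omega_\epsilon]$ tends to a vector $v_m$ with
\[
\gamma_j(v_m)=\int_{t_j}^{t_{j+1}}\omega_0,\qquad h_C(v_m,v_m)=4\sqrt3\,\mathrm{area}(P,|\omega_0|^2).
\]
Transported to the base point, $[v_m]$ represents the image of $m$ in $\Gamma_{DM}\bs\BB_{DM}$.
\end{lem}

\begin{proof}
The corresponding formulas hold for $\epsilon>0$. Near a point of $m$ of total weight $a$, we have $|\omega_\epsilon|\le\mathrm{const}\cdot\max_j|t-t_j-j\epsilon|^{-a}|dt|$. Since $a<1$, a small disk around that point contributes uniformly little to the integrals over the segments and to the area. So these converge to their values at $\epsilon=0$. The $\gamma_j$ span $T_C^*$, hence $[\omega_\epsilon]$ converges. The last assertion follows from the continuity of the map in Theorem \ref{thm: DM}.
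\end{proof}

\begin{prop}
\label{prop: orbit}
For every $g\in U(M)$, the point $g[v_0]$ lies in $\Gamma_{DM}[v_0]$.
\end{prop}

\begin{proof}
\textbf{Step 1:} The vector $v_0$ describes two unit triangles.

The vector $v_{m_0}$ is annihilated by the six arcs inside the triples, which span $e_0^\perp$. So $v_0=\lambda_0v_{m_0}$ for some $\lambda_0\in\CC^\times$. Here $\omega_0=((t-1)(t-2)(t-3))^{-2/3}dt$. By the Schwarz--Christoffel formula, $|\lambda_0\omega_0|^2$ makes each half-plane an equilateral triangle, with side $|\gamma_3(v_0)|=1$.

\textbf{Step 2:} The vector $v=gv_0$ comes from at most three distinct points.

By Theorem \ref{thm: DM}, $[v]$ lies over a stable configuration $m$. Number its points so that coinciding light points are consecutive. After transport along a suitable path, $v=\lambda v_m$ for some $\lambda\in\CC^\times$. From now on $\omega_0$ and $\gamma_j$ refer to $m$. Since $g\in U(M)$, every $\gamma_j(v)$ lies in $\calE$. For the same reason, Lemma \ref{lem: limit} and Step 1 show that $|\lambda\omega_0|^2$ has the area of two unit triangles.

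On the complement of the polygonal line $t_1\cdots t_9$, let $\phi$ be the primitive of $\lambda\omega_0$ that vanishes at $t_1$. Its boundary values at the points $t_j$ are sums of unit multiples of the $\gamma_i(v)$, so they lie in $\calE$. Hence its two branches along a segment differ by a map $z\mapsto uz+b$ with $u\in\mu_6$ and $b\in\calE$. Such maps preserve the tiling of $\CC$ by unit equilateral triangles with vertex set $\calE$. So this tiling pulls back to a tiling of $P$ in which every $t_j$ is a vertex.

There are two tiles, and their angles add up to $2\pi$. If $m$ has $n$ distinct points, the cone angles at these points add up to $2\pi(n-2)$. Therefore $n\le3$.

\textbf{Step 3:} The configurations $m$ and $m_0$ are equivalent.

Suppose three light points of $m$ coincide. Then two consecutive arcs $\gamma,\gamma'$ of norm $3$ annihilate $v$, and the reflections of order $3$ in them fix $v$. By \eqref{eq: gram} we have $|\la\gamma,\gamma'\ra|^2=3$. So $\gamma$ and $\gamma'$ are neither orthogonal nor proportional, and the reflections do not commute. However, their conjugates by $g^{-1}$ fix $v_0$ and lie in $U(M)$ by \eqref{eq: refl}, so they are monomial by Proposition \ref{prop: stab}. A monomial reflection of order $3$ is diagonal, since a $3$-cycle would give three distinct eigenvalues. Diagonal matrices commute, a contradiction.

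So the six light points occupy at most three positions, with at most two at each. Thus there are exactly three positions, each with two light points. By stability each carries at most one heavy point, hence exactly one. It follows that $m$ and $m_0$ define the same point of $\calF^{st}_{DM}$, and so $[v]\in\Gamma_{DM}[v_0]$.
\end{proof}

\begin{cor}
\label{cor: full}
We have $\Gamma_{DM}=U(M)$.
\end{cor}

\begin{proof}
Let $g\in U(M)$. By Proposition \ref{prop: orbit}, there is $g'\in\Gamma_{DM}$ such that $g'g$ fixes $[v_0]$. By Proposition \ref{prop: stab}, $g'g\in\Gamma_{DM}$.
\end{proof}

\section{Main Theorem}
\label{sec: main}

\begin{thm}[Zheng--Zhong]
\label{thm: main}
The map $\theta$ identifies $\BB_{DM}$ with $\BB_S$ and satisfies $\theta\Gamma_{DM}\theta^{-1}=\Gamma_S$. With $p_\BB$ the induced map of quotients, the diagram
\[
\begin{tikzcd}
\calF_{DM}\arrow[hook]{r}{\Prd_{DM}}\arrow{d}[swap]{p_\calF}&\Gamma_{DM}\bs\BB_{DM}\arrow{d}{p_\BB}\\
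\calF_S\arrow[hook]{r}{\Prd_S}&\Gamma_S\bs\BB_S
\end{tikzcd}
\]
commutes. Its vertical arrows are isomorphisms and its horizontal arrows are open embeddings.
\end{thm}

\begin{proof}
Proposition \ref{prop: theta}(1) identifies the balls, and Corollaries \ref{cor: sandwich} and \ref{cor: full} identify the groups. So $p_\BB$ is an isomorphism, as is $p_\calF$. The diagram commutes because $\theta$ commutes with parallel transport and sends $\CC[\omega]$ to $H^{2,0}(W_F)$ for every $F\in\calV^\circ$. Finally, $\Prd_{DM}$ is an open embedding by Theorem \ref{thm: DM}, and hence so is $\Prd_S=p_\BB\circ\Prd_{DM}\circ p_\calF^{-1}$.
\end{proof}

\end{document}
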